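\documentclass{article}
\usepackage[australian]{babel}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{standing}{Standing Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\KK}{K\!K}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\til}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
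\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The index of Dirac-Schr\"odinger operators with varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\D$ be a self-adjoint elliptic operator of first order, and let $\pS(\cdot)$ be a family of unbounded self-adjoint operators on a Hilbert module. We prove that $\D-i\pS(\cdot)$ is Fredholm, with index equal to the Kasparov product of $[\pS(\cdot)]$ and $[\D]$, whenever an auxiliary bounded family (a `symmetriser') satisfies one inequality modulo compact operators. The potential need not have constant domain or compact resolvents, it need not be norm-continuous, and it is not rescaled. This contains van den Dungen's index theorem for continuous potentials and the Kaad-Lesch theorem for differentiable ones. It also applies to families of boundary value problems whose eigenvalues escape to infinity. We obtain explicit conditions at infinity, and we show by examples that the constant in our inequality is optimal.
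\end{abstract}

\section{Introduction}

Adding a skew-adjoint potential to a Dirac-type operator on an open manifold often produces a Fredholm operator. For potentials of finite rank, the index theory of these \emph{Dirac-Schr\"odinger operators} goes back to Callias \cite{Cal78} (see also \cite{Ang93,Bun95}). Potentials consisting of unbounded operators appear already on the real line, where the index of $\partial_x+\pS(\cdot)$ is the spectral flow of $\{\pS(x)\}_{x\in\R}$ \cite{RS95,AW11}. Both situations are described by the formula
\begin{equation}
\label{eq:main}
\Index\big(\D-i\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(M)}[\D].
\end{equation}
Here $\D$ is an essentially self-adjoint elliptic first-order differential operator on a hermitian bundle $\bF$ over a Riemannian manifold $M$, and the $\pS(x)$ are self-adjoint operators on a separable Hilbert space $\mH$. (After this introduction, $\mH$ will be replaced by a Hilbert $C^*$-module.)

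The right-hand side of \eqref{eq:main} is defined as soon as $\pS(\cdot)$ is a regular self-adjoint Fredholm operator on $C_0(M,\mH)$ \cite{Wah07}. The equality has been proved under two kinds of stronger hypotheses.

The first kind is \emph{differentiability}. Kaad and Lesch \cite[\S8]{KL13}, and later van den Dungen \cite{Dun25a,Dun25b}, assume that the $\pS(x)$ have a common domain and compact resolvents, that they are uniformly invertible near infinity, and that $[\D,\pS(\cdot)](\pS(\cdot)\pm i)^{-1}$ is bounded. They obtain \eqref{eq:main} for $\lambda\pS(\cdot)$ with $\lambda$ large. The condition under which \cite[Theorem 4.4]{Dun25a} permits $\lambda=1$ forces $\|[\D,\pS(\cdot)^{-1}]\|<1$ near infinity. Schulz-Baldes and Stoiber \cite{SS23} allow essential spectrum, again with a relatively bounded commutator and large $\lambda$. They also treat semifinite spectral triples, which we do not.

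The second kind is \emph{small variation}. The Main Theorem of van den Dungen \cite{Dun19} keeps the common domain $W$, the compact resolvents and the invertibility, but only asks that $\pS\colon M\to\mathcal B(W,\mH)$ be norm-continuous. In exchange, the complement of a compact set must split into finitely many \emph{disjoint} open sets, on each of which $\|(\pS(x)-\pS(x_j))\pS(x_j)^{-1}\|\leq a_j<1$ for a fixed point $x_j$. The recent work \cite{BCDR26} defines spectral flow for very general paths, but its `index = spectral flow' theorem imposes extra assumptions in order to follow \cite{KL13,Dun19}.

In this paper we replace both kinds of hypotheses by a single one, in which the derivative falls on an auxiliary operator instead of the potential. As background assumptions we only need that the resolvents of $\pS(x)$ are strongly continuous, and that $C_c^1(M,\mH)\cap\Dom\pS(\cdot)$ is dense in $C_0(M,\mH)$. Our result (Theorem \ref{thm:main}) is the following.

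\begin{main*}
Suppose that there is a bounded, strongly continuous family $G(\cdot)$ of self-adjoint operators, which maps $C_0(M,\mH)$ into $\Dom\pS(\cdot)$, preserves $\Dom\D$, has a bounded commutator with $\D$, and satisfies
\begin{equation}
\label{eq:sym}
2\Re\big(\pS(\cdot)G(\cdot)\big)\pm i[\D,G(\cdot)]\geq\epsilon-k
\end{equation}
for some $\epsilon>0$ and some self-adjoint $k\in C_0(M,\mathcal K(\mH))$. Then $\pS(\cdot)$ is Fredholm, $\D-i\pS(\cdot)$ is closed and Fredholm on $\Dom\D\cap\Dom\pS(\cdot)\subset L^2(M,\mH\otimes\bF)$, and \eqref{eq:main} holds.
\end{main*}

We call $G(\cdot)$ a \emph{symmetriser}. Different choices give the following consequences.
\begin{enumerate}
\item For large $\lambda$, it suffices that $\pS(\cdot)$ is Fredholm and that its \emph{resolvents} have bounded commutators with $\D$ (Corollary \ref{coro:lip}). This contains the theorem of Kaad and Lesch. H\"older continuous resolvents do not suffice, whatever the exponent below $1$ (Example \ref{eg:holder}).
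\item The cover in the Main Theorem of \cite{Dun19} may be infinite and overlapping, subject to an explicit bound which is vacuous for disjoint covers (Corollary \ref{coro:cover}).
\item If the resolvents are compact, then on compact sets it suffices that $\pS(\cdot)$ is locally a small continuous perturbation of a family with $C^1$ resolvents. The domains may vary, and eigenvalues may escape to infinity (Example \ref{eg:robin}). Near infinity it then suffices that $\pS(\cdot)^{-1}$ is bounded and $C^1$, with $\|[\D,\pS(\cdot)^{-1}]\|<2$ (Corollary \ref{coro:two}). At the value $2$ the Fredholm property can fail, and at every larger value the operator can be Fredholm with the wrong index (Example \ref{eg:two}).
\end{enumerate}
On complete manifolds we prove a variant in which, near infinity, only the \emph{sign} of the potential needs to be controlled (Theorem \ref{thm:tame} and Corollary \ref{coro:two}).

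Positivity with respect to an auxiliary operator is a classical idea. It underlies Friedrichs' symmetric positive systems \cite{Fri58}, the Lyapunov functions for exponential dichotomies \cite{Cop78}, and Mourre estimates \cite{Mou81}. On the real line, the Fredholm theory of sectorial families with varying domains was studied in \cite{DLS05}. The main new point here is that such an inequality also identifies the Kasparov product (Theorem \ref{thm:criterion}). In Kucerovsky's criterion \cite{Kuc97} and its refinements \cite{LM19,Dun20}, positivity is tested against the first factor itself. For the pairing with $K$-theory, we show that a bounded operator which is suitably positive against both the first factor and the candidate product can take over this role.

The paper is arranged as follows. Section \ref{sec:KK} collects the facts we use about Hilbert modules and $\KK$-theory. In Section \ref{sec:DS} we introduce the operators and prove their self-adjointness. Section \ref{sec:index} contains the Fredholm property and a comparison theorem for indices, which takes the place of the cutting and pasting in \cite{Dun19}. In Section \ref{sec:product} we prove the index formula, derive its consequences, and show that they are sharp.

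\section{Fredholm operators in unbounded KK-theory}
\label{sec:KK}

Our references for Hilbert modules and $\KK$-theory are \cite{Lan95,Bla98}. Coefficient algebras are $\sigma$-unital and Hilbert modules are countably generated. For a Hilbert $B$-module $Z$, we write $\End_B(Z)$ and $\End_B^0(Z)$ for the adjointable and the compact operators, $\theta_{\xi,\eta}$ for the rank-one operators, and $\equiv$ for equality modulo compact operators. We set $\Re a:=\frac12(a+a^*)$. To prove that a densely defined symmetric operator $P$ is regular self-adjoint, it is enough to show that $P\pm i\mu$ are surjective for some $\mu>0$ \cite[Lemma 9.8]{Lan95}. Closedness is then automatic, since these operators have bounded inverses.

Let $P$ be regular self-adjoint, and let $G,V\in\End_B(Z)$ be self-adjoint. We write
\[
\{P,G\}\geq V\qquad\text{if}\qquad 2\Re\la P\psi|G\psi\ra\geq\la\psi|V\psi\ra\quad\text{for all }\psi\in\Dom P.
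\]
With $R=(P+i)^{-1}$, this is the inequality $2\Re((PR)^*GR)\geq R^*VR$ between adjointable operators. It is therefore preserved by interior tensor products, and for families it can be checked pointwise. If $\Ran G\subset\Dom P$, then $PG$ is bounded by the closed graph theorem, and the closure of $GP$ is its adjoint. In that case $\{P,G\}$ is the bounded operator $2\Re(PG)$.

\begin{lem}
\label{lem:dominate}
Let $\X$ be a dense subspace of a Hilbert module $X$, let $k$ be self-adjoint and compact on $X$, and let $\eta>0$. Then $k\leq\eta+\sum_{j=1}^n\theta_{\xi_j,\xi_j}$ for some $\xi_1,\dots,\xi_n\in\X$. If $X$ and $\X$ are $\Z_2$-graded, the $\xi_j$ can be chosen homogeneous.
\end{lem}
\begin{proof}
Finite sums $\sum\theta_{\xi_j,\xi_j}$ are dense in the positive compact operators, so we can approximate $|k|$ by such a sum, and then move the $\xi_j$ into $\X$. In the graded case, use $\theta_{\xi,\xi}\leq2\theta_{\xi^0,\xi^0}+2\theta_{\xi^1,\xi^1}$ for $\xi=\xi^0+\xi^1$.
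\end{proof}

\subsection{Fredholm operators}

The following facts can be found in \cite[\S2]{Wah07} and \cite[\S2.2]{Dun19}; for graded coefficients see also \cite[\S2.1]{BCDR26}. A regular self-adjoint operator $P$ on $Z$ is Fredholm if and only if there is an $r>0$ such that $\phi(P)$ is compact for all $\phi\in C_c(-r,r)$. If moreover $Z$ is graded and $P$ is odd, then
\[
[P]:=[(\C,Z,\chi(P))]\in\KK(\C,B)
\]
is independent of the \emph{normalising function} $\chi$. We take $\chi$ smooth, odd and non-decreasing, with $\chi'(0)>0$ and $1-\chi^2\in C_c(-r,r)$. This class is additive, and it vanishes if $P$ is invertible. It is invariant under homotopies, that is, under odd regular self-adjoint Fredholm operators over $C([0,1],B)$. The operator $-P$ on the oppositely graded module $Z^{\mathrm{op}}$ represents $-[P]$. For trivially graded $B$, the isomorphism $\KK(\C,B)\simeq K_0(B)$ sends $[P]$ to the index of the part of $P$ mapping $Z^0$ to $Z^1$.

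\subsection{The Kasparov product}

Let $(\C,X_A,F_1)$ and $(A,Y_B,F_2)$ be Kasparov modules over graded algebras, with $F_1$ and $F_2$ self-adjoint. Put $Z:=X\hat\otimes_AY$, and define $T_\xi\colon Y\to Z$ by $T_\xi\eta:=\xi\hat\otimes\eta$. An operator on $X$ and the operator it induces on $Z$ are denoted by the same symbol; thus $\theta_{\xi,\eta}=T_\xi T_\eta^*$ on $Z$.

\begin{thm}[{\cite{CS84}, \cite[\S18.4]{Bla98}}]
\label{thm:CS}
The product $[F_1]\otimes_A[F_2]$ is represented by an odd self-adjoint $F\in\End_B(Z)$ such that $F^2\equiv1$, such that $FT_\xi\equiv(-1)^{|\xi|}T_\xi F_2$ for all homogeneous $\xi\in X$, and such that $\{F,F_1\}$ is positive modulo $\End^0_B(Z)$.
\end{thm}

The second property and its adjoint imply that, on $Z$,
\begin{equation}
\label{eq:commute}
Fk\equiv(-1)^{|k|}kF\qquad\text{for all homogeneous }k\in\End_A^0(X).
\end{equation}

\section{Dirac-Schr\"odinger operators}
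\label{sec:DS}

\subsection{Families of unbounded operators}

Let $M$ be a Riemannian manifold, and let $E$ be a Hilbert module over a trivially graded algebra $B$. We consider families $\{\pS(x)\}_{x\in M}$ of regular self-adjoint operators on $E$ with two properties.
\begin{itemize}
\item[(S1)] The resolvents $(\pS(x)\pm i)^{-1}$ are strongly continuous.
\end{itemize}
By \cite[Lemma 2.15]{Dun19}, this means precisely that the pointwise operator $\pS(\cdot)$ is regular self-adjoint on its maximal domain in $C_0(M,E)$.
\begin{itemize}
\item[(S2)] The space $\X:=C_c^1(M,E)\cap\Dom\pS(\cdot)$ is dense in $C_0(M,E)$.
\end{itemize}
We will often abbreviate $\pS(\cdot)$ to $\pS$, and likewise for other families. The adjointable operators on $C_0(M,E)$ are the bounded $*$-strongly continuous families, and the compact ones form $C_0(M,\End_B^0(E))$. For families of bounded operators, `$C^1$' always refers to the operator norm.

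The following class of potentials is used only in the applications.

\begin{defn}
\label{defn:tame}
A family $\{\pS(x)\}_{x\in M}$ of regular self-adjoint operators is \emph{tame} if every point has an open neighbourhood $U$, with numbers $\mu>0$ and $a<1$ and regular self-adjoint operators $\{\pS_0(x)\}_{x\in U}$, such that $\Dom\pS_0(x)=\Dom\pS(x)$ and
\begin{enumerate}
\item $R(x):=(\pS_0(x)+i\mu)^{-1}$ is a $C^1$ family of compact operators;
\item $Q(x):=(\pS(x)-\pS_0(x))R(x)$ is $*$-strongly continuous, with $\|Q(x)\|\leq a$.
\end{enumerate}
\end{defn}

Families with compact $C^1$ resolvents are tame (take $\pS_0=\pS$). So are the families of \cite{Dun19}, which have a common domain $W$, compactly included in $E$, and are norm-continuous as operators $W\to E$ (near $x_0$, take $\pS_0(x)=\pS(x_0)$).

\begin{lem}
\label{lem:tame}
A tame family satisfies (S1) and (S2). Moreover, there is a $C^1$ family $G_0$ of self-adjoint compact operators such that $\Ran G_0(x)\subset\Dom\pS(x)$, the family $\pS(x)G_0(x)$ is $*$-strongly continuous, and
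\[
\Re\big(\pS(x)G_0(x)\big)\geq1-k_0(x)
\]
for a norm-continuous family $k_0$ of positive compact operators. No bounds at infinity are claimed.
\end{lem}
\begin{proof}
On a neighbourhood $U$ as in the definition, $(\pS+i\mu)^{-1}=R(1+Q)^{-1}$ is $*$-strongly continuous, which gives (S1). Since $\pS R=1-i\mu R+Q$, the sections $\phi R(\cdot)v$ with $\phi\in C_c^\infty(U)$ and $v\in E$ belong to $\X$. Their values are dense in each fibre over $U$, so (S2) follows by a partition of unity.

Put $G_U:=\Re R=R\,(\pS_0R^*)$. Then $\pS G_U=1-\mu^2R^*R+Q\pS_0R^*$. As $\|\pS_0R^*\|\leq1$, we get $\Re(\pS G_U)\geq1-a-\mu^2R^*R$. Now glue the families $(1-a)^{-1}G_U$ with a locally finite smooth partition of unity.
\end{proof}

\subsection{The product operator}

\begin{standing}
The operator $\D$ is an essentially self-adjoint elliptic differential operator of first order on a hermitian vector bundle $\bF\to M$, and $\{\pS(x)\}_{x\in M}$ satisfies (S1) and (S2).
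\end{standing}

Both $\D$ and $\pS$ induce regular self-adjoint operators on
\[
L^2(M,E\otimes\bF):=C_0(M,E)\otimes_{C_0(M)}L^2(M,\bF)\simeq E\otimes L^2(M,\bF),
\]
and compactly supported $C^1$ sections form a core for $\D$ (see \cite[\S3.2]{Dun19}). We normalise the symbol by $[\D,f]=\sigma(df)$. If $G$ is a $C^1$ family for which $G$ and $\sigma(dG)$ are bounded, then $G$ preserves $\Dom\D$ and $[\D,G]=\sigma(dG)$. On $L^2(M,E\otimes\bF)^{\oplus2}$, graded by $\diag(1,-1)$, we write
\[
\gamma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma_2:=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad
\til\D:=\gamma_1\D,\quad\til\pS:=\gamma_2\pS,\quad\til G:=\gamma_2G.
\]

\begin{defn}
The \emph{product operator} $\til\D_\pS$ is the closure of $\til\D+\til\pS$ on $\Dom\til\D\cap\Dom\til\pS$, a domain which is dense by (S2). Its lower left entry is the \emph{Dirac-Schr\"odinger operator} $\D-i\pS(\cdot)$.
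\end{defn}

For the potentials of \cite{Dun19}, this is the operator studied there, by \cite[Proposition 3.16]{Dun19}.

\begin{defn}
\label{defn:sym}
A \emph{symmetriser} is a self-adjoint adjointable operator $G$ on $C_0(M,E)$ such that
\begin{enumerate}
\item $\Ran G\subset\Dom\pS(\cdot)$;
\item on $L^2(M,E\otimes\bF)$, $G$ preserves $\Dom\D$ and $[\D,G]$ is bounded;
\item on $L^2(M,E\otimes\bF)$, the inequality \eqref{eq:sym} holds for both signs, with some $\epsilon>0$ and some self-adjoint $k\in C_0(M,\End^0_B(E))$.
\end{enumerate}
\end{defn}

Writing $G=(\pS+i)^{-1}\big((\pS+i)G\big)$ shows that 1) also holds on $L^2(M,E\otimes\bF)$. Since $\gamma_1\gamma_2=\diag(-i,i)$, condition 3) says that
\begin{equation}
\label{eq:doubled}
\{\til\D,\til G\}+\{\til\pS,\til G\}=\gamma_1\gamma_2[\D,G]+2\Re(\pS G)\geq\epsilon-k.
\end{equation}
Compact families cost almost nothing in this inequality:

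\begin{lem}
\label{lem:small}
Let $G$ be a compactly supported $C^1$ family of self-adjoint compact operators. For every $\eta>0$ there is a positive $k\in C_0(M,\End_B^0(E))$ with $\pm i\sigma(dG)\geq-\eta-k$.
\end{lem}
\begin{proof}
The section $b:=\sigma(dG)$ of $\End_B^0(E)\otimes\End\bF$ is norm-continuous with compact support. Hence $\|b-ubu\|\leq\eta$ for some $u$ in an approximate unit of $C_0(M,\End^0_B(E))$. Take $k:=\|b\|u^2$.
\end{proof}

\subsubsection{Regularity and self-adjointness}

We will solve $(\til\D_\pS+i\mu)u=f$ by substituting $u=J\psi$, with $J$ a small perturbation of $\til G$. This makes the potential term bounded, at the price of a degenerate first-order term. The next lemma handles the degeneracy by elliptic regularisation, in the manner of Kato and Okazawa \cite{Oka80}. For related surjectivity criteria on Hilbert spaces, see \cite{Soh81}.

\begin{lem}
\label{lem:range}
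Let $D$ be regular self-adjoint on a Hilbert $B$-module $Z$, and let $J,V\in\End_B(Z)$. Suppose that $J$ and $J^*$ preserve $\Dom D$, and that $b:=DJ+J^*D$ and $b':=DJ^*+JD$ are bounded. If $b+2\Re V\geq c>0$, then $DJ+V\colon\Dom D\to Z$ is bounded below and has dense range.
\end{lem}
\begin{proof}
The operators $b$ and $b'$ are symmetric, so their extensions are adjointable. For $\psi\in\Dom D$ we have
\[
2\Re\la\psi|DJ\psi\ra=2\Re\la\psi|J^*D\psi\ra=\la\psi|b\psi\ra,\qquad
2\Re\la D\psi|J^*\psi\ra=\la\psi|b'\psi\ra.
\]
In particular $\Re\la\psi|(DJ+V)\psi\ra\geq\frac c2\la\psi|\psi\ra$, which gives the lower bound.

Put $s:=1+\|b\|+\|b'\|$. For $t>0$, $\tau\in[0,1]$ and $\psi\in\Dom D^2$, the element $f:=(tD^2-\tau J^*D+s)\psi$ satisfies
\begin{equation}
\label{eq:apriori}
\Re\la\psi|f\ra\geq\la\psi|\psi\ra,\qquad
\Re\la D^2\psi|f\ra\geq t\la D^2\psi|D^2\psi\ra+\la D\psi|D\psi\ra.
\end{equation}
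Thus $\|\psi\|\leq\|f\|$ and $t\|D^2\psi\|\leq\|f\|$, uniformly in $\tau$. Since $tD^2+s\colon\Dom D^2\to Z$ is bijective, so is $tD^2-J^*D+s$, by the method of continuity for operators between Banach spaces.

Now fix $f\in\Dom D$, and let $\psi_t$ be the solution for $\tau=1$. Since $\la D^2\psi_t|f\ra=\la D\psi_t|Df\ra$, \eqref{eq:apriori} gives first $\|D\psi_t\|\leq\|Df\|$, and then $t\|D^2\psi_t\|^2\leq\|Df\|^2$. Therefore
\[
\|(-J^*D+s)\psi_t-f\|=t\|D^2\psi_t\|\leq\sqrt t\,\|Df\|,
\]
and $-J^*D+s$ has dense range.

The operator $-J^*D$ has a densely defined adjoint; let $\Lambda$ be its closure. The operators $\Lambda_\tau:=\Lambda+(1-\tau)s+\tau(b+V)$ are convex combinations of the closures of $-J^*D+s$ and $DJ+V$. Hence $\Re\la\psi|\Lambda_\tau\psi\ra\geq\min(1,\frac c2)\la\psi|\psi\ra$ on $\Dom\Lambda$, so they are uniformly bounded below. Having dense range, $\Lambda_0$ is bijective. By the method of continuity so is $\Lambda_1$, the closure of $DJ+V$.
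\end{proof}

\begin{prop}
\label{prop:sum}
Let $D$ and $S$ be regular self-adjoint on $Z$, with $\Dom D\cap\Dom S$ dense. Let $G,H\in\End_B(Z)$ be self-adjoint operators which preserve $\Dom D$ and map $Z$ into $\Dom S$. Suppose that $\{D,G\}=DG+GD$ and $[D,H]$ are bounded, and that
\[
\{D,G\}+\{S,G\}+H\geq\epsilon>0.
\]
Then $D+S$ is regular self-adjoint on $\Dom D\cap\Dom S$.
\end{prop}
\begin{proof}
For real $\mu\neq0$, put $J:=G-\frac i{2\mu}H$ and $V:=(S+i\mu)J\in\End_B(Z)$. The operators $b$ and $b'$ of Lemma \ref{lem:range} equal $\{D,G\}\mp\frac i{2\mu}[D,H]$, and
\[
b+2\Re V=\{D,G\}+\{S,G\}+H-\tfrac i{2\mu}[D,H]-\tfrac1\mu\Re(iSH).
\]
This is at least $\epsilon/2$ when $|\mu|$ is large. Given $f\in Z$, the lemma then provides a convergent sequence $\psi_n\in\Dom D$ with $(D+S+i\mu)J\psi_n\to f$. The sequences $J\psi_n$ and $SJ\psi_n$ converge, and hence so does $DJ\psi_n$. Thus $u:=\lim J\psi_n$ lies in $\Dom D\cap\Dom S$ and solves $(D+S+i\mu)u=f$. This applies to both signs of $\mu$.
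\end{proof}

In contrast to the sum theorems of \cite{KL12,LM19}, no anticommutator of $D$ with $S$ is required to exist.

\begin{prop}
\label{prop:sa}
If a symmetriser exists, then $\til\D_\pS$ is regular self-adjoint on $\Dom\til\D\cap\Dom\til\pS$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:dominate}, $k\leq\frac\epsilon2+\Theta$ with $\Theta=\sum_j\theta_{\xi_j,\xi_j}$ and $\xi_j\in\X$. The family $\Theta$ is $C^1$, has compact support, and has range in $\Dom\pS$. By \eqref{eq:doubled}, Proposition \ref{prop:sum} applies to $\til\D$, $\til\pS$, $\til G$ and $H=\Theta$.
\end{proof}

On a complete manifold, self-adjointness is a local matter.

\begin{prop}
\label{prop:sa_complete}
Suppose that $\pS$ is tame, $M$ is complete, and $\D$ has bounded propagation speed. Then $\til\D_\pS$ is regular self-adjoint, and the compactly supported elements of $\Dom\til\D\cap\Dom\til\pS$ form a core.
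\end{prop}
\begin{proof}
Let $\rho\in C_c^\infty(M)$. Choose $\phi,\phi_1\in C_c^\infty(M,[0,1])$ with $\phi=1$ near $\supp\rho$ and $\phi_1=1$ near $\supp\phi$. The symmetric first-order operator $\phi\D\phi$ is essentially self-adjoint \cite[Proposition 10.2.11]{HR00}, and so it gives a regular self-adjoint operator $\D'$ on $L^2(M,E\otimes\bF)$. With $G_0$ and $k_0$ from Lemma \ref{lem:tame}, set
\[
G:=\phi_1G_0+(1-\phi_1)\pS(1+\pS^2)^{-1},\qquad H:=\Theta+2(1-\phi_1)(1+\pS^2)^{-1},
\]
where $\Theta=\sum_j\theta_{\xi_j,\xi_j}$ with $\xi_j\in\X$ is still to be chosen. The two terms containing $1-\phi_1$ are self-adjoint with range in the kernel of $\D'$, so they commute with $\D'$. Lemma \ref{lem:small} does not use ellipticity, and gives $\pm i[\D',G]\geq-\frac12-k_1$ with $k_1\in C_0(M,\End^0_B(E))$. Hence
\[
2\Re(\pS G)\pm i[\D',G]+H\geq\tfrac32-2\phi_1k_0-k_1+\Theta.
\]
By Lemma \ref{lem:dominate} we can make the right-hand side at least $1$. Then $P_\rho:=\gamma_1\D'+\til\pS$ is regular self-adjoint on the intersection of the domains, by Proposition \ref{prop:sum}.

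The identity $\D\rho=\rho\D'+\sigma(d\rho)$ extends from smooth compactly supported sections to $\Dom\D'$. So for every $f$, the element $\rho(P_\rho\pm i)^{-1}f$ has compact support, lies in $\Dom\til\D\cap\Dom\til\pS$, and satisfies
\[
(\til\D_\pS\pm i)\rho(P_\rho\pm i)^{-1}f=\rho f+\gamma_1\sigma(d\rho)(P_\rho\pm i)^{-1}f.
\]
By the assumptions on $M$ and $\D$, there are cut-off functions $0\leq\rho_n\leq1$ with $\rho_n\to1$ locally uniformly and $\|\sigma(d\rho_n)\|\to0$. Along this sequence the right-hand side tends to $f$, which proves both claims.
\end{proof}

\section{Index theory}
\label{sec:index}

In this section $Z$ is any Hilbert module over a (possibly graded) algebra $B$.

\subsection{The Fredholm property}

\begin{lem}
\label{lem:Fred}
Let $P$ be regular self-adjoint on $Z$, and suppose that $\{P,G\}\geq\epsilon-k$ with $G\in\End_B(Z)$ self-adjoint, $\epsilon>0$, and $k$ compact. Then $P$ is Fredholm. If $k=0$, then $P$ is invertible.
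\end{lem}
\begin{proof}
Put $r:=\epsilon/(2+2\|G\|^2)$, and let $\phi\in C_c(-r,r)$. For $\psi\in\Ran\phi(P)$ we have
\[
2\Re\la P\psi|G\psi\ra\leq r^{-1}\la P\psi|P\psi\ra+r\la G\psi|G\psi\ra\leq\tfrac\epsilon2\la\psi|\psi\ra.
\]
Hence $\frac\epsilon2\phi(P)^*\phi(P)\leq\phi(P)^*k\phi(P)$. It follows that $\phi(P)$ is compact, and that it vanishes if $k=0$.
\end{proof}

\subsection{A comparison theorem}

The operator $G$ in Lemma \ref{lem:Fred} may well be compact, and so have no index of its own. It nevertheless determines the class of $P$. As in \cite[\S1]{Bun95}, we show that a difference of classes vanishes by means of an odd involution.

\begin{thm}
\label{thm:compare}
Let $P_0$ and $P_1$ be odd regular self-adjoint operators on a graded module $Z$. Suppose that there is an odd self-adjoint $G\in\End_B(Z)$ with $\{P_j,G\}\geq\epsilon-k_j$ for $j=0,1$, where $\epsilon>0$ and the $k_j$ are compact. Then $[P_0]=[P_1]\in\KK(\C,B)$.
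\end{thm}
\begin{proof}
We may replace both $k_j$ by $k:=|k_0|+|k_1|$. On $Z\oplus Z^{\mathrm{op}}$ consider
\[
P:=P_0\oplus(-P_1),\qquad\hat G:=G\oplus(-G),\qquad\hat k:=k\oplus k,\qquad e:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The odd operator $e$ anticommutes with $\hat G$. Thus $\{P+te,\hat G\}\geq\epsilon-\hat k$ for all real $t$. For any $\mu>0$, Lemma \ref{lem:Fred} on the module $C([0,1],Z\oplus Z^{\mathrm{op}})$ shows that $\{P+t\mu e\}_{t\in[0,1]}$ is a homotopy. Hence $[P_0]-[P_1]=[P+\mu e]$.

The operator $e\hat k$ is self-adjoint and compact. So there is a self-adjoint finite sum $H$ of rank-one operators, built from vectors in $\Dom P$, with $\|H-\frac12e\hat k\|\leq\epsilon/8$. Then $\{e,H\}\geq\hat k-\epsilon/4$, and
\[
\{P+\mu e,\hat G+\mu^{-1}H\}\geq(\epsilon-\hat k)+(\hat k-\tfrac\epsilon4)-2\mu^{-1}\|PH\|.
\]
For large $\mu$ this is at least $\epsilon/2$. By Lemma \ref{lem:Fred}, $P+\mu e$ is then invertible, and its class is zero.
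\end{proof}

No relation between the domains of $P_0$ and $P_1$ was needed.

\section{The Kasparov product}
\label{sec:product}

\subsection{A criterion for the product}

Let $A$ and $B$ be graded algebras, and let $X$ be a graded Hilbert $A$-module. Let $Y$ be a graded Hilbert $B$-module with a graded representation of $A$. Let $D_2$ be an odd regular self-adjoint operator on $Y$, such that $a(D_2\pm i)^{-1}$ is compact for all $a\in A$, and such that $F_2:=D_2(1+D_2^2)^{-1/2}$ defines a Kasparov module. We denote its class by $[D_2]$, and put $Z:=X\hat\otimes_AY$.

\begin{thm}
\label{thm:criterion}
Let $S$ and $P$ be odd regular self-adjoint operators on $X$ and $Z$, respectively. Suppose that:
\begin{enumerate}
\item there is a graded subspace $\X\subset\Dom S$, dense in $X$, such that for homogeneous $\xi\in\X$ we have $T_\xi\Dom D_2\subset\Dom P$, and $b_\xi:=PT_\xi-(-1)^{|\xi|}T_\xi D_2$ has an adjointable extension;
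\item there are an odd self-adjoint $G\in\End_A(X)$, a self-adjoint $k\in\End_A^0(X)$, and $\epsilon>0$ with
\[
\{S,G\}\geq\epsilon-k\ \text{ on }X,\qquad\{P,G\}\geq\epsilon-k\ \text{ on }Z.
\]
\end{enumerate}
Then $S$ and $P$ are Fredholm, and $[P]=[S]\otimes_A[D_2]$.
\end{thm}

Condition 1) is Kucerovsky's connection condition \cite{Kuc97}. Note that $k$ is in general not compact on $Z$.

\begin{proof}
By Lemma \ref{lem:Fred}, $S$ is Fredholm on $X$. Let $\chi$ be a normalising function for $S$, and let $F$ be as in Theorem \ref{thm:CS} with $F_1=\chi(S)$. We will link $P$ to $F$ by three applications of Theorem \ref{thm:compare}. From now on, all inequalities and congruences are taken on $Z$.

\emph{Step 1: correcting $G$.} By Lemma \ref{lem:dominate}, choose homogeneous $\xi_1,\dots,\xi_n\in\X$ with $k\leq\frac\epsilon4+\Theta$, where $\Theta:=\sum_j\theta_{\xi_j,\xi_j}$. Write $T_j:=T_{\xi_j}$ and $C:=2\sum_j(\|b_{\xi_j}\|+\|S\xi_j\|)\|\xi_j\|$. Fix $\delta>0$ with $C\delta\leq\epsilon/4$, and define
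\[
\Phi:=\sum_j(-1)^{|\xi_j|}T_jF_2T_j^*,\qquad G_1:=G+\delta\Phi,\qquad\Theta_1:=\delta\Theta,\qquad t:=\frac1{2\delta}.
\]
Then $G_1$ is odd and self-adjoint, and $G_1\equiv G+F\Theta_1$ by Theorem \ref{thm:CS}.

Let $\psi\in\Dom P$. Taking adjoints in 1) shows that $T_j^*\psi\in\Dom D_2$, and that
\[
T_j^*P\psi=(-1)^{|\xi_j|}D_2T_j^*\psi+b_{\xi_j}^*\psi.
\]
Consequently $2\Re\la P\psi|\Phi\psi\ra\geq2\sum_j\la T_j^*\psi|D_2F_2T_j^*\psi\ra-C\la\psi|\psi\ra$. Together with 2) and $\Theta=\sum_jT_jT_j^*$, this gives
\[
2\Re\la P\psi|G_1\psi\ra\geq\tfrac\epsilon2\la\psi|\psi\ra+\sum_j\big\la T_j^*\psi\big|(2\delta D_2F_2-1)T_j^*\psi\big\ra.
\]
The function $h(s):=\max\{0,1-2\delta s^2(1+s^2)^{-1/2}\}$ has compact support. Each $T_jh(D_2)$ is compact, because $\xi_j$ is a limit of elements $\xi_ja$ with $a\in A$, and $T_{\xi_ja}h(D_2)=T_j\,ah(D_2)$. Thus
\begin{equation}
\label{eq:PG1}
\{P,G_1\}\geq\tfrac\epsilon2-\sum_jT_jh(D_2)T_j^*,
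\end{equation}
with a remainder which is compact on $Z$. In particular $P$ is Fredholm. Furthermore, $ST_j=T_{S\xi_j}$ implies $2\|S\Phi\|\leq C$, so that
\begin{equation}
\label{eq:SG1}
\{S,G_1\}\geq\tfrac\epsilon2-\Theta=\tfrac\epsilon2-2t\Theta_1.
\end{equation}

\emph{Step 2: a model for the product.} Put $\phi:=(1-\chi^2)^{1/4}$, and define
\[
G_2:=\chi(S)+\phi(S)F\phi(S),\qquad\Theta_2:=\phi(S)^2\in\End_A^0(X).
\]
By \eqref{eq:commute} we have $G_2\equiv\chi(S)+F\Theta_2$ and $G_2^2\equiv\chi(S)^2+\phi(S)^4=1$. Also, $\{F,G_2\}\equiv\{F,\chi(S)\}+2\Theta_2$ is positive modulo compact operators. Hence $\{F,F+G_2\}$ and $\{G_2,F+G_2\}$ are both at least $2$ modulo compact operators, and Theorem \ref{thm:compare} gives $[G_2]=[F]$.

Since $S\phi(S)$ is odd and compact on $X$, \eqref{eq:commute} shows that $\{S,\phi(S)F\phi(S)\}\equiv0$. The number $\epsilon':=\inf_{s\in\R}\big(2s\chi(s)+2t\phi(s)^2\big)$ is strictly positive, and so
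\begin{equation}
\label{eq:SG2}
\{S,G_2\}\geq\epsilon'-2t\Theta_2-k'\qquad\text{for some }k'\in\End_B^0(Z).
\end{equation}

\emph{Step 3: an intermediate operator.} Let $(u_m)$ be an even approximate unit for $\End_A^0(X)$ which is quasi-central for $G$ and $\chi(S)$. Put $\Psi_m:=u_mFu_m\equiv Fu_m^2$. By \eqref{eq:commute},
\[
\{\Psi_m,G_1\}\equiv F[u_m^2,G]+\{u_m^2,\Theta_1\},\qquad
\{\Psi_m,G_2\}\equiv F[u_m^2,\chi(S)]+\{u_m^2,\Theta_2\}.
\]
The right-hand sides converge in norm to $2\Theta_1$ and $2\Theta_2$. The operator $P':=S+t\Psi_m$ is odd and regular self-adjoint on $Z$. For large $m$, it follows from \eqref{eq:SG1} and \eqref{eq:SG2} that
\[
\{P',G_j\}\geq\tfrac12\min(\tfrac\epsilon2,\epsilon')-k_j\qquad(j=1,2)
\]
with $k_j$ compact on $Z$. Theorem \ref{thm:compare}, applied with $G_1$ and \eqref{eq:PG1}, gives $[P]=[P']$. Applied with $G_2$, for which $\{G_2,G_2\}\equiv2$, it gives $[P']=[G_2]$. Hence $[P]=[F]$.
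\end{proof}

Theorem \ref{thm:criterion} and Proposition \ref{prop:sum} hold for arbitrary gradings. We now specialise to the product of two odd classes, under the Standing Assumptions.

\begin{prop}
\label{prop:geometric}
Suppose that $\til\D_\pS$ is regular self-adjoint. Let $G$ be a self-adjoint adjointable operator on $C_0(M,E)$ with $\{\pS,G\}\geq\epsilon-k$ and $\{\til\D_\pS,\til G\}\geq\epsilon-k$, where $\epsilon>0$ and $k\in C_0(M,\End_B^0(E))$. Then $\pS(\cdot)$ and $\til\D_\pS$ are Fredholm, and \eqref{eq:main} holds in $K_0(B)$.
\end{prop}
\begin{proof}
We use the graded picture of the odd product, with the sign convention of \cite[(1.1)]{Dun19}. Let $e$ be the generator of $\Cl_1$, and take
\[
A:=C_0(M,B)\otimes\Cl_1,\qquad X:=C_0(M,E)\otimes\Cl_1,\qquad Y:=\big(B\otimes L^2(M,\bF)\big)^{\oplus2},
\]
with $e$ acting on $Y$ as $\gamma_2$. The potential is described by $S:=\pS\otimes e$. The class $[\D]$ is described by $D_2:=\gamma_1\D$, which is conjugate under $\diag(1,-i)$ to the even double of \cite[(2.1)]{Dun19}. Then $Z=L^2(M,E\otimes\bF)^{\oplus2}$, and $S$ and $G\otimes e$ induce $\til\pS$ and $\til G$.

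Condition 2) of Theorem \ref{thm:criterion} holds for $P=\til\D_\pS$ by assumption. For condition 1) we take the subspace $\X\otimes\Cl_1$. For $\xi\in\X$, the Leibniz rule gives
\[
b_{\xi\otimes1}=\gamma_1T_{\sigma(d\xi)}+\gamma_2T_{\pS\xi},\qquad
b_{\xi\otimes e}=\gamma_1\gamma_2T_{\sigma(d\xi)}+T_{\pS\xi}.
\]
Here $T_{\sigma(d\xi)}:=\sum_lT_{\zeta_l}\sigma(\alpha_l)$, where $d\xi=\sum_l\zeta_l\otimes\alpha_l$ is a finite sum with $\zeta_l\in C_c(M,E)$ and $\alpha_l\in\Gamma_c^\infty(T^*M)$. These operators are adjointable. The identities hold on smooth compactly supported sections, and extend by closure to $\Dom D_2$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\D$ and $\pS(\cdot)$ satisfy the Standing Assumptions, and suppose that a symmetriser exists. Then $\pS(\cdot)$ is Fredholm. For every $\lambda\geq1$, the operator $\D-i\lambda\pS(\cdot)$ is regular and Fredholm on $\Dom\D\cap\Dom\pS(\cdot)$, its adjoint is $\D+i\lambda\pS(\cdot)$ on the same domain, and
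\[
\Index\big(\D-i\lambda\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(M)}[\D]\in K_0(B).
\]
\end{thm}
\begin{proof}
Averaging \eqref{eq:sym} over the two signs gives $\{\pS,G\}\geq\epsilon-k$ on $L^2(M,E\otimes\bF)$. The same inequality holds on $C_0(M,E)$, whose adjointable operators act faithfully on $L^2(M,E\otimes\bF)$. By Proposition \ref{prop:sa}, $\til\D_\pS$ is regular self-adjoint on $\Dom\til\D\cap\Dom\til\pS$, and there \eqref{eq:doubled} gives $\{\til\D_\pS,\til G\}\geq\epsilon-k$. Proposition \ref{prop:geometric} now proves the case $\lambda=1$.

Adding $(\lambda-1)\{\pS,G\}\geq(\lambda-1)(\epsilon-k)$ to \eqref{eq:sym} shows that $G$ is also a symmetriser for $\lambda\pS$. Finally, $[\lambda\pS]=[\pS]$, as one sees by rescaling the normalising function.
\end{proof}

\subsection{A family with Lipschitz resolvents}

\begin{coro}
\label{coro:lip}
Suppose that $\pS(\cdot)$ is Fredholm, and that $(\pS(\cdot)\pm i)^{-1}$ preserve $\Dom\D$ and have bounded commutators with $\D$. Then the conclusions of Theorem \ref{thm:main} hold for all sufficiently large $\lambda$.
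\end{coro}
\begin{proof}
Take $G:=\Re(\pS+i)^{-1}$. Since $\pS$ is Fredholm, $\pS G=\pS^2(1+\pS^2)^{-1}\geq c-k$ for some $c>0$ and some $k\in C_0(M,\End_B^0(E))$. So $G$ is a symmetriser for $\lambda\pS$ as soon as $2\lambda c>\|[\D,G]\|$.
\end{proof}

The potentials of \cite[\S8]{KL13} and \cite{Dun25a} satisfy these hypotheses, because for them $[\D,(\pS\pm i)^{-1}]=-(\pS\pm i)^{-1}[\D,\pS](\pS\pm i)^{-1}$. Formally, we ask for boundedness of the commutator with a resolvent on \emph{both} sides rather than on one.

\subsection{A family with compact resolvents}

For tame potentials, a symmetriser only has to be found near infinity.

\begin{thm}
\label{thm:tame}
Let $\pS$ be tame, and let $K\subset M$ be compact. Suppose there are $\epsilon>0$ and a bounded self-adjoint $C^1$ family $G_\infty$ on $M\setminus K$ such that
\begin{equation}
\label{eq:infty}
\{\pS(x),G_\infty(x)\}\geq\|\sigma(dG_\infty)(x)\|+\epsilon\qquad\text{for all }x\in M\setminus K.
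\end{equation}
Assume furthermore one of the following:
\begin{enumerate}
\item $\Ran G_\infty(x)\subset\Dom\pS(x)$, and $\pS(x)G_\infty(x)$ is a bounded $*$-strongly continuous family;
\item $M$ is complete and $\D$ has bounded propagation speed.
\end{enumerate}
Then $\til\D_\pS$ is regular self-adjoint, $\pS(\cdot)$ and $\til\D_\pS$ are Fredholm, and \eqref{eq:main} holds. In case 1) a symmetriser exists.
\end{thm}
\begin{proof}
Choose $\phi,\phi_1\in C_c^\infty(M,[0,1])$ with $\phi=1$ near $K$ and $\phi_1=1$ on $\supp\phi$. Put $C:=\|\sigma(d\phi)\|\sup_x\|G_\infty(x)\|$ and $N:=\frac12(C+\epsilon)$. With $G_0$ and $k_0$ from Lemma \ref{lem:tame}, define a bounded $C^1$ family and a continuous function by
\[
G:=N\phi_1G_0+(1-\phi)G_\infty,\qquad g:=(1-\phi)\|\sigma(dG_\infty)\|+C\phi_1.
\]
Since $\phi_1+1-\phi\geq1$, we obtain from \eqref{eq:infty} the pointwise inequality
\[
\{\pS,G\}\geq g+\epsilon-2N\phi_1k_0.
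\]
We also have $\|\sigma(d((1-\phi)G_\infty))\|\leq g$ pointwise. Applying Lemma \ref{lem:small} to $N\phi_1G_0$, we find a positive $k_1\in C_0(M,\End_B^0(E))$ with
\[
\pm i\sigma(dG)\geq-g-\tfrac\epsilon2-k_1.
\]
Set $k:=k_1+2N\phi_1k_0$.

In case 1), \eqref{eq:infty} forces $\sigma(dG_\infty)$ to be bounded. Adding the last two inequalities shows that $G$ is a symmetriser, and Theorem \ref{thm:main} applies.

In case 2), the first inequality gives $\{\pS,G\}\geq\frac\epsilon2-k$. Since $g$ and $\sigma(dG)$ are bounded on compact sets, the sum of the two inequalities gives
\[
2\Re\la\til\D_\pS\psi|\til G\psi\ra\geq\la\psi|(\tfrac\epsilon2-k)\psi\ra
\]
for all compactly supported $\psi\in\Dom\til\D\cap\Dom\til\pS$. By Proposition \ref{prop:sa_complete}, these form a core for the regular self-adjoint operator $\til\D_\pS$. Hence Proposition \ref{prop:geometric} applies.
\end{proof}

\begin{coro}
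\label{coro:cover}
Suppose that the $\pS(x)$ have a common domain $W$, compactly included in $E$, that they are norm-continuous as operators $W\to E$, and that they are uniformly invertible outside a compact set $K$. Let $\{\rho_j\}$ be a locally finite smooth partition of unity on $M\setminus K$, let $0<a<1$, and let $x_j\in M$ be points at which $\pS$ is invertible, such that
\[
\big\|(\pS(x)-\pS(x_j))\pS(x_j)^{-1}\big\|\leq a\quad\text{for }x\in\supp\rho_j.
\]
If
\begin{equation}
\label{eq:cover}
\sup_{x\in M\setminus K}\|\pS(x)^{-1}\|\sum_j\|\sigma(d\rho_j)(x)\|<\frac{2(1-a)}a,
\end{equation}
then the conclusions of Theorem \ref{thm:main} hold.
\end{coro}
\begin{proof}
Take $G_\infty:=\sum_j\rho_j\pS(x_j)^{-1}$. The family $\pS G_\infty$ is norm-continuous, with $\|\pS G_\infty-1\|\leq a$. Hence $G_\infty$ is bounded and $\{\pS,G_\infty\}\geq2(1-a)$. Because $\sum_jd\rho_j=0$, we may subtract $\pS(x)^{-1}$ from each $\pS(x_j)^{-1}$ in the derivative, and obtain
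\[
\sigma(dG_\infty)(x)=\sum_j\sigma(d\rho_j)(x)\,\pS(x)^{-1}\big(\pS(x)-\pS(x_j)\big)\pS(x_j)^{-1}.
\]
Thus \eqref{eq:cover} implies \eqref{eq:infty}, and we are in case 1) of Theorem \ref{thm:tame}.
\end{proof}

For a disjoint open cover, the characteristic functions form a partition of unity, and the left-hand side of \eqref{eq:cover} is zero. This is the Main Theorem of \cite{Dun19}, in its module version \cite[Theorem 5.15]{Dun19}.

\begin{coro}
\label{coro:two}
Let $\pS$ be tame, and uniformly invertible outside a compact set $K$. Then $\D-i\pS(\cdot)$ is Fredholm and \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item $\pS^{-1}$ is $C^1$ on $M\setminus K$, and $\sup_{x\notin K}\|\sigma(d(\pS^{-1}))(x)\|<2$;
\item $M$ is complete, $\D$ has bounded propagation speed, $\sgn\pS$ is $C^1$ on $M\setminus K$, and
\[
\sup_{x\notin K}\|\pS(x)^{-1}\|\,\|\sigma(d\sgn\pS)(x)\|<2.
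\]
\end{enumerate}
\end{coro}
\begin{proof}
Apply the corresponding case of Theorem \ref{thm:tame}. In 1) take $G_\infty=\pS^{-1}$, so that $\{\pS,G_\infty\}=2$. In 2) take $G_\infty=\sgn\pS$, so that $\{\pS(x),G_\infty(x)\}\geq2\|\pS(x)^{-1}\|^{-1}$; uniform invertibility then supplies the $\epsilon$ in \eqref{eq:infty}.
\end{proof}

\begin{coro}[`Index = spectral flow']
\label{coro:sf}
Let $M=\R$, $\D=-i\partial_x$ and $B=\C$. Under the hypotheses of Corollary \ref{coro:two}, the index of $\partial_x+\pS(\cdot)$ equals the spectral flow of $\{\pS(x)\}_{x\in\R}$.
\end{coro}
\begin{proof}
By \cite[Proposition 2.21]{Dun19}, the right-hand side of \eqref{eq:main} is the spectral flow for every family which is uniformly invertible near infinity and admits locally trivialising families. The resolvents $R(1+Q)^{-1}$ of a tame family are compact and norm-continuous, since $R$ is. Let $\Pi$ be the projection onto the kernel of $\pS(x_0)$. Then $\pS(x)+\Pi$ is invertible for $x$ near $x_0$, so the constant family $\Pi$ is locally trivialising.
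\end{proof}

\begin{example}
\label{eg:robin}
On $L^2[0,1]$, consider Rellich's family $L_\alpha=-\partial_t^2$ with the boundary conditions
\[
u(0)=0,\qquad u(1)\cos\alpha=u'(1)\sin\alpha.
\]
Let $w\neq0$ solve $-w''+iw=0$ with $w(0)=0$. For $v=(L_0+i)^{-1}f$ we have
\[
(L_\alpha+i)^{-1}f=v+\frac{v'(1)\sin\alpha}{w(1)\cos\alpha-w'(1)\sin\alpha}\,w.
\]
The denominator never vanishes, as $-i$ is not an eigenvalue. So the resolvents are compact and smooth in $\alpha$.

Let $\alpha(x)$ be smooth, equal to $\pm\pi/2$ for $\pm x\geq1$, and strictly increasing in between. Then $\pS(x):=L_{\alpha(x)}$ is tame, and it equals one and the same strictly positive operator on both ends of $\R$. A kernel occurs only at $\alpha=\pi/4$, where it is spanned by $u(t)=t$. The quadratic form $\|u'\|^2-|u(1)|^2\cot\alpha$ shows that this eigenvalue crosses zero upwards. By Corollary \ref{coro:sf}, the heat operator $\partial_x-\partial_t^2$ on $\R\times[0,1]$ with these boundary conditions is Fredholm of index $1$.

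As $\alpha\downarrow0$, the lowest eigenvalue of $L_\alpha$ tends to $-\infty$, although $L_0$ is positive. By the Kato-Rellich lower bound, this cannot happen for a family which is norm-continuous on a common domain. Hence no unitary conjugation brings this potential within the hypotheses of \cite{KL13,Dun19,Dun25a,Dun25b}.
\end{example}

\subsection{Sharpness of the assumptions}

We end with two examples based on a rotating frame, a familiar device in the stability theory of ordinary differential equations. Throughout, $\D=-i\partial_x$, and we write
\[
I:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U(t):=e^{tI}.
\]

\begin{example}[The constant $2$]
\label{eg:two}
Let $b\geq1$ and $\omega>0$. Let $\alpha\in C^\infty(\R)$ satisfy $\alpha'(x)=0$ for $x\leq0$ and $\alpha'(x)=\omega$ for $x\geq1$. On $\C^2$ put
\[
\pS(x):=U(\alpha(x))\diag(b,-1)U(-\alpha(x)).
\]
This family is uniformly invertible on all of $\R$, so the right-hand side of \eqref{eq:main} is zero. The norm of $\partial_x(\pS^{-1})$ vanishes for $x\leq0$, and equals $\kappa:=\omega(1+b^{-1})$ for $x\geq1$. Conjugation by $U(\alpha(x))$ turns $\partial_x+\pS(\cdot)$ into $\partial_x+A(x)$, where
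\[
A(x)=A_-:=\begin{pmatrix}b&0\\0&-1\end{pmatrix}\ \text{ for }x\leq0,\qquad
A(x)=A_+:=\begin{pmatrix}b&-\omega\\\omega&-1\end{pmatrix}\ \text{ for }x\geq1.
\]

If $b=\omega=1$, then $\kappa=2$ and $A_+$ is singular. Cutting off a null vector on long disjoint intervals gives an orthonormal sequence on which the operator tends to zero, so it is not Fredholm. Here $\sgn\pS=\pS=\pS^{-1}$, so equality cannot be allowed in either part of Corollary \ref{coro:two}. Likewise, $\epsilon=0$ cannot be allowed in \eqref{eq:sym}, and the factor $2$ there cannot be increased.

If $b>1$ and $\omega^2>b$, then $A_+$ has positive trace and determinant, so both of its eigenvalues have positive real part. As neither $A_-$ nor $A_+$ has imaginary eigenvalues, the operator is Fredholm \cite{Pal84}. All solutions of $u'+Au=0$ decay at $+\infty$, and a one-dimensional space of them decays at $-\infty$. Every nonzero solution of the adjoint equation grows at $+\infty$. The index is therefore $1$, and \eqref{eq:main} fails. Every $\kappa>2$ arises in this way, by taking $b$ close to $1$.
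\end{example}

\begin{remark}
For $b=\omega=1$, the potential above ranges over a compact set of unitaries. So $\R$ has a finite \emph{overlapping} open cover with $\|(\pS(x)-\pS(x_j))\pS(x_j)^{-1}\|\leq\frac12$ on each member. Hence a condition such as \eqref{eq:cover} cannot be omitted. It also follows that the Fredholm statement \cite[Theorem 4.3]{Dun19}, which in the arXiv version is formulated for arbitrary finite covers, needs such a condition: the commutators with the partition of unity in its proof need not have compact support. The statement of the Main Theorem of \cite{Dun19} assumes disjointness and is not affected.
\end{remark}

\begin{example}[Regularity of the resolvents]
\label{eg:holder}
Let $M=\R/2\pi\Z$. For an integer $\omega\geq2$ and a real number $\nu>0$, put
\[
\pS_{\omega,\nu}(x):=\frac\omega\nu\,U(\omega x)\diag(1,-1)U(-\omega x),\qquad
\psi_\omega(x):=U(\omega x)\begin{pmatrix}1\\1\end{pmatrix}.
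\]
Then $\|\pS_{\omega,\nu}(x)^{-1}\|=\nu/\omega$, and a direct computation gives
\[
\|\pS_{\omega,\nu}(x)^{-1}-\pS_{\omega,\nu}(y)^{-1}\|\leq2\nu\min\big(\omega^{-1},|x-y|\big),\qquad
\|(\partial_x+\lambda\pS_{\omega,\nu})\psi_\omega\|=\frac{\omega|\lambda-\nu|}\nu\|\psi_\omega\|.
\]
Any countable direct sum of these blocks satisfies (S1) and (S2).

The direct sum over all $\omega$ with $\nu=1$ has compact Lipschitz resolvents, but $\partial_x+\pS(\cdot)$ has an infinite-dimensional kernel.

Next take the direct sum over all $\omega$ and all $\nu\in\omega^{-2}\Z$ with $0<\nu\leq\log\omega$. Its resolvents are compact. They are H\"older continuous of every exponent $\beta<1$, because $\omega^{\beta-1}\log\omega$ is bounded. Given $\lambda>0$, for all large $\omega$ there is a block with $|\lambda-\nu|\leq\omega^{-2}$. The corresponding vectors $\psi_\omega$ are orthogonal, of equal norm, and $(\partial_x+\lambda\pS(\cdot))\psi_\omega\to0$. So for no $\lambda>0$ does $\partial_x+\lambda\pS(\cdot)$ have a Fredholm extension.
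\end{example}

For potentials with compact resolvents on a closed manifold, the picture is thus as follows. With $C^1$ resolvents, the index formula holds for $\lambda\pS(\cdot)$ for every $\lambda>0$ (Theorem \ref{thm:tame} with $K=M$). With resolvents that have bounded commutators with $\D$, it holds for large $\lambda$, but not necessarily for all $\lambda$. With H\"older resolvents, it can fail for every $\lambda$. On open manifolds one question remains: we do not know whether, in case 2) of Theorem \ref{thm:tame}, the essential self-adjointness of $\D$ alone would suffice.

\end{document}
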